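\documentclass{amsart}
\usepackage{amssymb}

\let\iso\cong
\let\sma\wedge
\newcommand{\bS}{\mathbb{S}}
\newcommand{\RF}{\mathbb{R}F}
\newcommand{\oD}{\mathcal{D}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\splus}{\Sigma^{\infty}_{+}}
\newcommand{\THC}{\mathit{THC}}
\newcommand{\CC}{\mathit{CC}}
\newcommand{\eps}{\epsilon}
\newcommand{\term}[1]{\textit{#1}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}

\begin{document}

\title{Joins of Simplices and $E_{2}$ Koszul Duality in String Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
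We give a short proof of the theorem of Blumberg and Mandell that, for
a simply connected finite complex $X$, the topological Hochschild
cohomology spectra of $DX$ and $\splus\Omega X$ are equivalent $E_{2}$
ring spectra. The proof rests on a point-set isomorphism, obtained by
writing a simplex as a join, and on a form of Nakayama's lemma.
\end{abstract}

\maketitle

\section*{Introduction}

The Chas-Sullivan loop product~\cite{CS} of a simply connected closed
manifold has two descriptions as a product in Hochschild cohomology.
One, due to Cohen-Jones~\cite{CJ}, uses the cochains or the
Spanier-Whitehead dual of the manifold; the other uses its based loop
space. F\'elix-Menichi-Thomas~\cite{FMT} showed that the two Hochschild
cohomologies are isomorphic Gerstenhaber algebras, and
Keller~\cite{Keller} found a general method for making such comparisons
on the cochain level (see also~\cite{Keller2}). For ring spectra,
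McClure-Smith~\cite{MS1,MS2} constructed an $E_{2}$ structure on
topological Hochschild cohomology $\THC$, and
Blumberg-Mandell~\cite{BM} established the corresponding comparison.
The purpose of this paper is to give a simpler proof of their main
theorem, which we do in Section~\ref{sec:main}.

\begin{main}\label{main:string}
If a finite cell complex $X$ is simply connected, then there is a
zigzag of weak equivalences of $E_{2}$ ring spectra between $\THC(DX)$
and $\THC(\splus\Omega X)$, with their McClure-Smith structures.
\end{main}

Keller's method starts from an $(A,B)$-bimodule $M$. The Hochschild
construction $Z(M)$ of the triangular matrix with entries $A$, $M$, $B$
projects to the Hochschild constructions $\CC(A)$ and $\CC(B)$, and the
projections preserve all the structure. One then needs two things: that
the projections are weak equivalences whenever the \term{centralizer maps}
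\[
\lambda\colon A\to \RF_{B}(M,M),\qquad \rho\colon B\to \RF_{A}(M,M)
\]
to the derived endomorphism spectra are, and that $\lambda$ and $\rho$
are weak equivalences in the case at hand. In~\cite{BM}, the first
statement is proved by developing the homotopy theory of bimodules over
spectral categories, constructing a simplicial resolution of $M$ that
mixes the two bar constructions, and comparing fibers to show that a
certain square is homotopy cartesian. The second is quoted
from~\cite{BM2}, where it is deduced from the convergence theorems of
Dwyer~\cite{Dwyer} and Bousfield~\cite{Bousfield} for the
Eilenberg-Moore spectral sequence. We keep Keller's outline and replace
each of these two parts by a short direct argument.

For the first part, we observe that $Z(M)$ is already a homotopy
pullback on the point-set level, so that there is nothing to resolve or
compare. Put $W=F(M,M)$. The centralizer maps have point-set models
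$\lambda\colon A\to \CC(B;W)$ and $\rho\colon B\to \CC(A;W)$, described
in Section~\ref{sec:cc}. The following theorem, proved in
Section~\ref{sec:join}, has no cofibrancy or fibrancy hypotheses.

\begin{main}\label{main:join}
For any ring spectra $A$ and $B$ and any $(A,B)$-bimodule $M$, the
spectrum $Z(M)$ is isomorphic over $\CC(A)\times\CC(B)$ to the double
mapping path spectrum $\CC(A)\times_{K}K^{I}\times_{K}\CC(B)$ of the maps
\[
\CC(A)\xrightarrow{\ \lambda_{*}\ }K\xleftarrow{\ \rho_{*}\ }\CC(B),
\qquad
K=\CC(A;\CC(B;W))\iso\CC(B;\CC(A;W)).
\]
\end{main}

For the second part, only $\rho$ presents any difficulty. We deduce it
from $\lambda$ by the following criterion, proved in
Section~\ref{sec:nak}, which replaces the convergence theorems by a
look at one homotopy group.

\begin{main}\label{main:nak}
Let $M$ be an $(A,B)$-bimodule, and assume the following.
\begin{enumerate}
\item The map $\lambda$ is a weak equivalence.
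\item Up to weak equivalence of right $B$-modules, $M$ is obtained from
$B$ by attaching finitely many cells, each of dimension at least $2$.
\item The spectra $B$ and $\RF_{A}(M,M)$ are bounded below.
\end{enumerate}
Then $\rho$ is a weak equivalence.
\end{main}

Several of the ingredients are due to others. The triangular matrix is
Keller's~\cite{Keller}, and its use for spectra is from~\cite{BM}.
Theorem~\ref{main:join} is a topological counterpart of the mapping
cone description of the Hochschild complex of a triangular algebra;
see~\cite{Keller} and, for the resulting exact sequences, \cite{GG}.
The bimodule we use appears in~\cite[\S4]{BM2}, and our check of
$\lambda$ is a variant of the one in~\cite[\S3]{BM2}. The study of
$\rho$ for $\splus\Omega X$ as a question of double duality goes back
to Dwyer-Greenlees-Iyengar~\cite[4.22]{DGI}, and inspecting a lowest
homotopy group is the usual proof of the graded Nakayama lemma. We use
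no result of these papers. Apart from standard foundations, we quote
only the McClure-Smith theorem, which defines the $E_{2}$ structures in
the statement. We do not address the further theorems of~\cite{BM} on
the functoriality of $\THC$.

\subsection*{Conventions}

We work in any one of the categories allowed in~\cite{BM}: symmetric
spectra of topological spaces or orthogonal spectra (with the stable or
positive stable model structure), or EKMM $S$-modules. We write $F$ for
the function spectrum, and $F_{B}$ and $\RF_{B}$ for the spectrum of
$B$-module maps and its derived functor. Homotopy groups are taken in
the stable category, ring spectra are strictly associative, and
formulas with elements abbreviate composites of structure maps. We use
the following standard facts~\cite{EKMM,MMSS,SS}.
\begin{itemize}
\item[(a)] The pushout-product axiom holds for the smash product of a
spectrum with a spectrum or with a based space.
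\item[(b)] Ring spectra, and modules over a ring spectrum, form model
categories whose weak equivalences and fibrations are those of the
underlying spectra. The unit of a cofibrant ring spectrum is a
cofibration of spectra.
\item[(c)] Smashing with a ring spectrum whose unit is a cofibration
preserves weak equivalences.
\item[(d)] A weak equivalence of ring spectra induces a Quillen
equivalence of module categories.
\end{itemize}
Call a ring spectrum \term{good} if it is fibrant and its unit is a
cofibration of spectra. As in~\cite{BM}, $\THC(R)$ means $\CC(A)$ for a
good ring spectrum $A$ weakly equivalent to $R$. We prove
Theorem~\ref{main:string} for all choices of good models, so no
separate invariance theorem is needed.

\section{Hochschild constructions and centralizer maps}\label{sec:cc}

This section fixes notation and records the one homotopical property of
the Hochschild construction that we need.

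For a ring spectrum $A$ and an $A$-bimodule $N$, let
$\CC^{n}(A;N)=F(A^{\sma n},N)$. A monotone map $\theta\colon[m]\to[n]$
acts by
\begin{equation}\label{eq:cos}
(\theta_{*}f)(x_{1},\dotsc,x_{n})=
x_{(0,\theta 0]}\cdot
f\bigl(x_{(\theta 0,\theta 1]},\dotsc,x_{(\theta(m-1),\theta m]}\bigr)
\cdot x_{(\theta m,n]},
\end{equation}
where $x_{(i,j]}=x_{i+1}\dotsm x_{j}$ and an empty product is the unit.
We put $\CC(A;N)=\Tot\CC^{\bullet}(A;N)$ and $\CC(A)=\CC(A;A)$.

An \term{operad with multiplication} is a non-symmetric operad $\oO$ of
spectra together with maps $e\colon\bS\to\oO(0)$ and
$\mu\colon\bS\to\oO(2)$ such that $\mu\circ_{1}\mu=\mu\circ_{2}\mu$ and
$\mu\circ_{1}e=\mu\circ_{2}e=\id$. It determines a cosimplicial spectrum
$\oO^{\bullet}$, whose cofaces on $\oO(n)$ send $f$ to
$\mu\circ_{2}f,\ f\circ_{1}\mu,\dotsc,f\circ_{n}\mu,\ \mu\circ_{1}f$ and
whose codegeneracies send $f$ to $f\circ_{i}e$.

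\begin{thm}[{McClure-Smith~\cite[9.1, 10.3]{MS2}}]\label{thm:MS}
There is an $E_{2}$ operad $\oD_{2}$ that acts on $\Tot\oO^{\bullet}$,
naturally in the operad with multiplication $\oO$.
\end{thm}

The endomorphism operad of $A$ has cosimplicial spectrum
$\CC^{\bullet}(A;A)$, and this defines the $E_{2}$ structure on
$\CC(A)$.

\begin{prop}\label{prop:tower}
Let $A$ be good, let $\bar A=A/\bS$, and let $N$ be a fibrant
$A$-bimodule. Then $\CC(A;N)$ is the limit of a tower of fibrations
that starts with $N$ and has fibers $F(\Sigma^{n}\bar A^{\sma n},N)$
for $n\geq1$. In particular, $\CC(A;N)$ is fibrant, and $\CC(A;-)$
preserves weak equivalences between fibrant bimodules.
\end{prop}

\begin{proof}
Let $j_{n}$ be the pushout-product of
$\partial\Delta^{n}_{+}\to\Delta^{n}_{+}$ with $n$ copies of $\bS\to A$.
By~(a), it is a cofibration with cofibrant cofiber
$\Sigma^{n}\bar A^{\sma n}$. Since the codegeneracies insert units,
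$\Tot_{n}\to\Tot_{n-1}$ is a base change of the fibration $F(j_{n},N)$.
This gives the tower. A weak equivalence of fibrant bimodules induces
weak equivalences on the fibers, hence on the stages and on the limit.
\end{proof}

\begin{defn}\label{defn:cent}
For an $(A,B)$-bimodule $M$, the \term{centralizer maps} are the
composites
\[
\lambda\colon A\to F_{B}(M,M)\to\RF_{B}(M,M),\qquad
\rho\colon B\to F_{A}(M,M)\to\RF_{A}(M,M),
\]
where the first map in each is given by the action.
\end{defn}

By naturality of the maps to the derived functors and by~(d), $\lambda$
and $\rho$ do not change, up to isomorphism in the stable category, when
we replace $M$ by a weakly equivalent bimodule or restrict it along
weak equivalences of ring spectra.

The spectrum $W=F(M,M)$ carries commuting $A$-bimodule and $B$-bimodule
structures
\begin{equation}\label{eq:W}
(a\phi a')(m)=a\,\phi(a'm),\qquad (b\phi b')(m)=\phi(mb)\,b'.
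\end{equation}
Thus $\CC(B;W)$ is an $A$-bimodule and $\CC(A;W)$ is a $B$-bimodule.
The action maps $A\to W$ and $B\to W$ are coaugmentations of
$\CC^{\bullet}(B;W)$ and $\CC^{\bullet}(A;W)$, and so they induce
bimodule maps
\begin{equation}\label{eq:cent}
\lambda\colon A\to\CC(B;W),\qquad \rho\colon B\to\CC(A;W).
\end{equation}

When $A$ and $B$ are good and $M$ is cofibrant and fibrant as a
spectrum, these represent the centralizer maps. Indeed, by adjunction
$\CC(B;W)=F_{B}(M',M)$, where $M'$ is the realization of the bar
construction $M\sma B^{\sma\bullet}\sma B$. The augmentation $M'\to M$
is a homotopy equivalence of spectra. The $B$-module $M'$ is cofibrant,
because it is built from $M\sma B$ by attaching free modules on the
cofibrations $M\sma j_{n}$, with $j_{n}$ formed as above from the unit
of $B$. The case of $\rho$ is symmetric.

\section{The triangular operad and the proof of the main theorem}
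\label{sec:main}

In this section we define $Z(M)$ and deduce Theorem~\ref{main:string}
from Theorems~\ref{main:join} and~\ref{main:nak}.

\begin{cons}\label{cons:Z}
For an $(A,B)$-bimodule $M$, put $T_{00}=A$, $T_{01}=M$, and
$T_{11}=B$. Let $\oO$ be the endomorphism operad of the upper
triangular matrix $T$. Explicitly,
\[
\oO(n)=\prod_{\eps\colon[n]\to[1]}\oO_{\eps},\qquad
\oO_{\eps}=F\bigl(T_{\eps(0)\eps(1)}\sma\dotsb\sma T_{\eps(n-1)\eps(n)},
\ T_{\eps(0)\eps(n)}\bigr),
\]
where $\eps$ runs over monotone maps, and composition is substitution:
\[
(f\circ_{i}g)(x_{1},\dotsc,x_{n+m-1})
=f(x_{1},\dotsc,g(x_{i},\dotsc,x_{i+m-1}),\dotsc,x_{n+m-1}).
\]
Here the indices of the arguments determine which components of $f$ and
$g$ are used. The products and actions $T_{ij}\sma T_{jk}\to T_{ik}$
define $\mu$, and the units of $A$ and $B$ define $e$. The ring and
bimodule axioms say that this is an operad with multiplication. In
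$\oO^{\bullet}$, the component $(\theta_{*}f)_{\eps}$ is given by
applying formula~\eqref{eq:cos} to $f_{\eps\theta}$. We put
$Z(M)=\Tot\oO^{\bullet}$.
\end{cons}

Projection to the factors with $\eps$ constant gives maps of operads
with multiplication from $\oO$ to the endomorphism operads of $A$ and
$B$. By Theorem~\ref{thm:MS}, we get maps of $\oD_{2}$-algebras
\begin{equation}\label{eq:zigzag}
\CC(A)\longleftarrow Z(M)\longrightarrow\CC(B).
\end{equation}

\begin{cor}\label{cor:zigzag}
Let $A$ and $B$ be good and let $M$ be cofibrant and fibrant as a
spectrum. If $\lambda$ and $\rho$ are weak equivalences, then so are
the maps~\eqref{eq:zigzag}.
\end{cor}

\begin{proof}
The spectrum $W$ is fibrant. By Proposition~\ref{prop:tower}, the
maps~\eqref{eq:cent} are then weak equivalences of fibrant bimodules,
and $\lambda_{*}$ and $\rho_{*}$ are weak equivalences of fibrant
spectra. By Theorem~\ref{main:join}, the maps~\eqref{eq:zigzag} are the
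projections from their homotopy pullback.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:string}]
Replacing $X$ by a homotopy equivalent complex, we may assume that it
is a finite CW complex with one $0$-cell and no
$1$-cells~\cite[4C.1]{Hatcher}. Let $G$ be the realization of the Kan
loop group of $X$, so that $R=\splus G$ is a model for
$\splus\Omega X$. Pulling back the universal bundle along $X\simeq BG$
gives a principal right $G$-bundle $\pi\colon P\to X$. The space $P$ is
a contractible free $G$-CW complex, with one cell $D^{d}\times G$ for
each $d$-cell of $X$.

For a space $Y$, let $DY=F(Y_{+},\bS')$, where $\bS\to\bS'$ is a
fibrant approximation of ring spectra. Then $DP$ is a
$(DX,R)$-bimodule by
\[
(af)(p)=a(\pi p)f(p),\qquad (fg)(p)=f(pg^{-1}).
\]
Since $P$ is contractible, the collapse map and the inclusion of
constant functions are weak equivalences of right $R$-modules
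\begin{equation}\label{eq:P}
\splus P\longrightarrow\bS\longrightarrow DP.
\end{equation}

Let $A$ and $B$ be any good models for $DX$ and $R$. We transport $DP$
to these models. Take cofibrant approximations of ring spectra
$A_{0}\to DX$ and $B_{0}\to R$. Since $A$ and $B$ are fibrant, there
are weak equivalences of ring spectra $A_{0}\to A$ and $B_{0}\to B$.
By~(b) and~(c), $A_{0}\sma B_{0}^{\mathrm{op}}\to A\sma B^{\mathrm{op}}$
is a weak equivalence. So by~(d) there is a cofibrant and fibrant
$(A,B)$-bimodule $M$ that is weakly equivalent to $DP$ as an
$(A_{0},B_{0})$-bimodule. By~(a), the functor $A\sma(-)\sma B$
preserves cofibrations of spectra, so $M$ is also cofibrant as a
spectrum. By Corollary~\ref{cor:zigzag}, it now suffices to check the
three hypotheses of Theorem~\ref{main:nak}.

(1) We may check this for the $(DX,R)$-bimodule $DP$. Because $P$ is a
free $G$-CW complex and $DP$ is fibrant, $\RF_{R}(\splus P,DP)$ is
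represented by the spectrum of equivariant maps $F(P_{+},DP)^{G}$. So
\eqref{eq:P} gives
\[
\RF_{R}(DP,DP)\simeq F(P_{+},DP)^{G}=D((P\times P)/G).
\]
Under this equivalence, $\lambda$ sends $a$ to the function
$(p,p')\mapsto a(\pi p')$. In other words, it is induced by the second
projection $(P\times P)/G\to X$. This is a bundle with contractible
fiber $P$, so $\lambda$ is a weak equivalence.

(2) By~\eqref{eq:P}, $M$ corresponds to the right $R$-module
$\splus P$. This module is obtained from $R$ by attaching one cell for
each positive-dimensional cell of $X$.

(3) The spectrum $B\simeq\splus G$ is connective. We have $M\simeq\bS$
and hence $W\simeq\bS$. The spectrum $\bar A$ is the Spanier-Whitehead
dual of the finite spectrum $\Sigma^{\infty}X$, where $X$ is based at
its $0$-cell. The fibers in the tower of Proposition~\ref{prop:tower}
for $\CC(A;W)\simeq\RF_{A}(M,M)$ are therefore
\[
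F(\Sigma^{n}\bar A^{\sma n},W)\simeq\Sigma^{-n}\Sigma^{\infty}X^{\sma n}.
\]
These are connective, since the cells of $X^{\sma n}$ other than the
base point have dimension at least $2n$. Thus every stage of the tower
is connective, and by the Milnor sequence its limit has no homotopy
below degree $-1$.
\end{proof}

\section{Proof of Theorem~\ref{main:join}}\label{sec:join}

The idea is that a surjection $\eps\colon[n]\to[1]$ presents
$\Delta^{n}$ as a join of two faces, and the join coordinate is the
path coordinate.

Write $(p,q)$ for the monotone map $\eps$ with $p+1$ zeros and $q+1$
ones. Then $\oO_{p,-1}=\CC^{p}(A;A)$ and $\oO_{-1,q}=\CC^{q}(B;B)$,
while for $p,q\geq0$,
\[
\oO_{p,q}=F(A^{\sma p}\sma M\sma B^{\sma q},M)
\iso F(A^{\sma p}\sma B^{\sma q},W).
\]
By~\eqref{eq:cos} and~\eqref{eq:W}, the operators
$\theta=\theta_{0}\sqcup\theta_{1}$ that act separately on the zeros
and the ones make these last terms into the bicosimplicial spectrum
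$\CC^{\bullet}(A;\CC^{\bullet}(B;W))$. Its totalization is $K$. The
inclusions $\iota_{0}\colon[p]\to[p+q+1]$ of the zeros and
$\iota_{1}\colon[q]\to[p+q+1]$ of the ones act by
\begin{align*}
(\iota_{0*}f)(a_{1},\dotsc,a_{p},m,b_{1},\dotsc,b_{q})
&=f(a_{1},\dotsc,a_{p})\,m\,b_{1}\dotsm b_{q},\\
(\iota_{1*}g)(a_{1},\dotsc,a_{p},m,b_{1},\dotsc,b_{q})
&=a_{1}\dotsm a_{p}\,m\,g(b_{1},\dotsc,b_{q}).
\end{align*}
On totalizations, these are exactly $\lambda_{*}$ and $\rho_{*}$.

\begin{proof}[Proof of Theorem~\ref{main:join}]
We compare maps from an arbitrary spectrum $U$ into the two sides. A
map $U\to Z(M)$ is a family of continuous maps
$z_{\eps}\colon\Delta^{n}\to\Map(U,\oO_{\eps})$, one for each monotone
$\eps\colon[n]\to[1]$, such that
\begin{equation}\label{eq:rel}
z_{\eps}\circ\theta=\theta_{*}\circ z_{\eps\theta}
\qquad\text{for all }\theta\colon[m]\to[n].
\end{equation}
Here $\Map$ denotes the space of maps. For $p,q\geq0$, the map
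\[
\Delta^{p}\times\Delta^{q}\times I\longrightarrow\Delta^{p+q+1},\qquad
(u,v,t)\longmapsto((1-t)u,\,tv)
\]
is natural in $[p]$ and $[q]$. It is the quotient map that forgets $v$
at $t=0$ and forgets $u$ at $t=1$. Put
$w_{p,q}(u,v,t)=z_{p,q}((1-t)u,tv)$. The relations~\eqref{eq:rel} are
of three kinds.

Those with $\eps$ constant say that the $z_{p,-1}$ form a map
$\alpha\colon U\to\CC(A)$ and the $z_{-1,q}$ form a map
$\beta\colon U\to\CC(B)$.

Those with $\eps\theta$ surjective have
$\theta=\theta_{0}\sqcup\theta_{1}$, and say that the $w_{p,q}$ form a
map $w\colon U\to K^{I}$.

In the remaining ones, $\eps$ is surjective and $\eps\theta$ is
constant, so $\theta$ factors through $\iota_{0}$ or $\iota_{1}$. Given
the relations of the first kind, these reduce to the cases
$\theta=\iota_{0}$ and $\theta=\iota_{1}$, which read
\[
w_{p,q}(u,v,0)=\iota_{0*}z_{p,-1}(u),\qquad
w_{p,q}(u,v,1)=\iota_{1*}z_{-1,q}(v).
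\]
They say that the path $w$ runs from $\lambda_{*}\alpha$ to
$\rho_{*}\beta$.

Conversely, given such a triple $(\alpha,w,\beta)$, the last display
shows that $w_{p,q}$ is independent of $v$ at $t=0$ and of $u$ at
$t=1$. It therefore descends to a unique $z_{p,q}$ on
$\Delta^{p+q+1}$, and the resulting family satisfies~\eqref{eq:rel}. We
obtain a bijection, natural in $U$, between maps to $Z(M)$ and maps to
$\CC(A)\times_{K}K^{I}\times_{K}\CC(B)$. By construction it respects
the two projections.
\end{proof}

\section{Proof of Theorem~\ref{main:nak}}\label{sec:nak}

We view both centralizer maps as instances of a single double duality
map. We may assume that $M$ is fibrant. The contravariant functors
$F_{B}(-,M)$ and $F_{A}(-,M)$ between right $B$-modules and left
$A$-modules then form a Quillen adjunction. Write $(-)^{*}$ for either
derived functor and $\eta_{N}\colon N\to N^{**}$ for either derived
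unit. Then $B^{*}$ is $M$ as a left $A$-module, $A^{*}$ is $M$ as a
right $B$-module, and Definition~\ref{defn:cent} gives
\[
\eta_{A}=\lambda,\qquad \eta_{B}=\rho.
\]

For a right $B$-module $N$, let $\Phi(N)$ be the homotopy cofiber of
$\eta_{N}$. Using functorial cofibrant approximation, we can represent
$\eta$ by a point-set natural transformation, so $\Phi$ is a functor.
It preserves homotopy cofiber sequences, because the identity functor
and $(-)^{**}$ do.

\begin{proof}[Proof of Theorem~\ref{main:nak}]
We must show that $\Phi(B)$ is trivial. By the triangle identity, the
composite
\[
A^{*}\xrightarrow{\ \eta_{A^{*}}\ }A^{***}
\xrightarrow{\ (\eta_{A})^{*}\ }A^{*}
\]
is the identity. By~(1), the second map is a weak equivalence, and
hence so is the first. Since $A^{*}=M$, this shows that $\Phi(M)$ is
trivial.

By~(3), $\Phi(B)$ is bounded below. If it is not trivial, let $k$ be
the least integer with $\pi_{k}\Phi(B)\neq0$. By~(2), there are maps of
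right $B$-modules
\[
B=N_{0}\to N_{1}\to\dotsb\to N_{r}\simeq M
\]
with homotopy cofibers $\Sigma^{d_{i}}B$, where $d_{i}\geq2$. The
homotopy cofiber of $\Phi(N_{i-1})\to\Phi(N_{i})$ is
$\Sigma^{d_{i}}\Phi(B)$, which has no homotopy in degrees $k$ and
$k+1$. Each of these maps is therefore an isomorphism on $\pi_{k}$.
Hence $\pi_{k}\Phi(B)\iso\pi_{k}\Phi(M)=0$, a contradiction.
\end{proof}

\end{document}
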